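# Generic Jordan projections of Hitchin representations: a short proof by bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung proved, under certain hypotheses, that the Jordan projections of a generic Hitchin representation of an orbifold group avoid a given hyperplane. We give a short proof that uses no symplectic geometry and no derivatives. We bend a Fuchsian representation along one simple closed curve and let the bending tend to infinity. The Jordan projection is then read off from a product of rank-one matrices. The proof removes several of Jung's hypotheses and also shortens the application to strongly dense representations. One case allowed by the wording of Jung's theorem is covered by neither proof, and we identify it precisely.

## 1. Introduction

Let $G$ be the split real form of a complex simple adjoint group. Write $\mathfrak a$ for a Cartan subspace, $\mathfrak a^+$ for the open Weyl chamber, $w_0$ for the longest element of the Weyl group, and $\lambda:G\to\overline{\mathfrak a^+}$ for the Jordan projection.

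Let $O=\Gamma\backslash\mathbb H^2$ be a closed orientable hyperbolic orbifold with underlying surface $|O|$. We assume throughout that $O$ is non-elementary, that is, not a sphere with three cone points.

The principal embedding gives inclusions $\Gamma\subset\mathrm{PSL}_2(\mathbb R)\subset G$. The Hitchin component $\mathrm{Hit}_G(O)$ consists of the conjugacy classes of continuous deformations of $\Gamma\hookrightarrow G$. A property is *generic* if it holds outside a countable union of proper analytic subsets. For $\alpha\in\mathfrak a^*$ and $x\in\Gamma$, put
$$f_{\alpha,x}:\mathrm{Hit}_G(O)\to\mathbb R,\qquad f_{\alpha,x}(\rho)=\alpha(\lambda(\rho(x))).$$

### Previous results

Call an element $x$ of infinite order *regular* if $\langle x\rangle$ is its own normalizer. Jung's main theorem [J, Theorem 1.4] assumes that $O$ is not of the form $S^2(2,2,m,n)$ or $S^2(2,2,2,2,m)$. It says that, given $\alpha\neq0$ and $c\in\mathbb R$, a generic $\rho$ satisfies $f_{\alpha,x}(\rho)\ne c$

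- **(i)** for all regular $x$ that are homologically nontrivial (see "Scope" below);
- **(ii)** for all regular $x$, provided that $\alpha=-w_0\alpha$.

Jung applies this to strongly dense representations. Long, Reid and Wolff [LRW] had earlier proved generic strong density for surface groups in $\mathrm{SL}_n(\mathbb R)$. They used the irreducibility of the representation variety, which fails for orbifolds in general. I know of no other proof of Jung's theorem.

### The result

**Theorem 1.** *Let $\alpha\in\mathfrak a^*\setminus\{0\}$, and let $x\in\Gamma$ have infinite order. If $f_{\alpha,x}$ is constant, then $\alpha=w_0\alpha$, the constant is $0$, and $[x]=0$ in $H_1(|O|;\mathbb Z)$.*

*Consequently, given $\alpha\ne0$ and $c\in\mathbb R$, a generic $\rho\in\mathrm{Hit}_G(O)$ satisfies $f_{\alpha,x}(\rho)\neq c$*

- **(i)** *for all $x$ with $[x]\ne0$ in $H_1(|O|;\mathbb Z)$;*
- **(ii)** *for all $x$ of infinite order, provided that $\alpha\ne w_0\alpha$ or $c\neq0$.*

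Regularity is no longer assumed, and the two families of orbifolds are no longer excluded. In (ii), the condition $\alpha=-w_0\alpha$ is weakened to $\alpha\neq w_0\alpha$, and it is dropped when $c\neq 0$.

The main contribution is the proof. Jung differentiates $f_{\alpha,x}$ along a Hamiltonian flow. That requires:

- Goldman's product formula;
- a Baker–Campbell–Hausdorff computation of the gradient of $\alpha\circ\lambda$;
- a theorem lifting Goldman flows to finite covers, proved with graphs of groups;
- an extension of the product formula to orbifolds;
- control of intersection angles under twisting, using a theorem of Kerckhoff.

We replace all of these by one limit, Proposition 3, which treats surfaces and orbifolds at once and gives (i) and (ii) together.

The tools are classical. Bending is due to Thurston and to Johnson and Millson [JM], and we use its description by a cocycle, as in [EM]. Lemma 2 is an elementary case of the theory of products of proximal matrices [B]. The geometry and degeneration of large bendings of surface groups are studied in depth by Blayac, Hamenstädt and Marty [BHM]. What is new is the observation that the leading term of a large bending already proves Jung's theorem.

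### Scope

Jung words the hypothesis of (i) as $x\notin[\Gamma,\Gamma]$, but the proof in [J] needs $[x]\neq0$ in $H_1(|O|;\mathbb Z)=\Gamma^{\mathrm{ab}}/\text{torsion}$. The two conditions agree for surfaces and whenever the cone orders are pairwise coprime.

Theorem 1 contains everything that Jung's argument establishes. It also contains the literal statement, except in the following case:

$$c=0,\qquad \alpha=w_0\alpha,\qquad\text{and}\qquad x\text{ is a nonzero torsion class in }\Gamma^{\mathrm{ab}}.\tag{$*$}$$

This case cannot occur when $w_0=-1$. I do not prove it. Section 5 shows that [J] does not prove it either.

## 2. Standard facts

We use three standard facts about $G$ and $\mathrm{Hit}_G(O)$.

**(F1) The principal embedding** [K]. After conjugation, the standard basis $H,E,F$ of $\mathfrak{sl}_2(\mathbb R)\subset\mathfrak g$ satisfies
$$H\in\mathfrak a^+,\qquad E=\sum_\beta E_\beta,\qquad F=\sum_\beta F_\beta .$$
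Here $\beta$ runs over the simple roots, and $E_\beta\in\mathfrak g_\beta$ and $F_\beta\in\mathfrak g_{-\beta}$ are nonzero.

The element $w:z\mapsto-1/z$ of $\mathrm{PSL}_2(\mathbb R)$ sends $H$ to $-H$. So it normalizes $\mathfrak a$, the centralizer of $H$, and acts on it as $w_0$. We write $\bar A=-w_0A$. The involution $A\mapsto\bar A$ preserves $\mathfrak a^+$.

**(F2) Highest weights** [BQ]. The dominant elements $\chi$ of the root lattice span $\mathfrak a^*$. Each is the highest weight of a real representation $V_\chi$ of $G$ whose highest weight space is a line. The spectral radius of $g\in G$ on $V_\chi$ is $e^{\chi(\lambda(g))}$.

**(F3) Hitchin representations** [H, ALS, L, FG]. The space $\mathrm{Hit}_G(O)$ is a connected real-analytic manifold, over which representatives $\rho$ can locally be chosen analytically. If $x$ has infinite order, then $\lambda(\rho(x))\in\mathfrak a^+$. For orbifolds, this last statement follows from the surface case by passing to a power of $x$.

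It follows that $f_{\alpha,x}$ is analytic when $x$ has infinite order. Indeed, $e^{\chi(\lambda(\rho(x)))}$ is the absolute value of a simple real eigenvalue of $\rho(x)$ on $V_\chi$. Simple eigenvalues vary analytically, and the weights $\chi$ span $\mathfrak a^*$.

## 3. Proof of Theorem 1

### A product of matrices

**Lemma 2.** *Let $A_1,\dots,A_n\in\mathfrak a^+$, and let $g_1,\dots,g_n\in\mathrm{PSL}_2(\mathbb R)$ satisfy $g_i(\infty)\ne0$. Then*
$$\lim_{t\to\infty}\frac1t\,\lambda\big(e^{tA_1}g_1\cdots e^{tA_n}g_n\big)=A_1+\dots+A_n .$$

*Proof.* Work in $V_\chi$. Let $P$ be the projection onto the highest weight line along the other weight spaces. Since $A_i\in\mathfrak a^+$, we have $e^{-t\chi(A_i)}e^{tA_i}\to P$.

The condition $g_i(\infty)\neq0$ says that the upper left entry of the $2\times2$ matrix $g_i$ is nonzero. Hence $g_i=e^{uF}e^{sH}e^{vE}$ for some real $u,s,v$. Since $EP=0$ and $PF=0$, we get $Pg_iP=c_iP$ with $c_i=e^{s\chi(H)}>0$. Therefore
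$$e^{-t\chi(A_1+\dots+A_n)}\;e^{tA_1}g_1\cdots e^{tA_n}g_n\;\longrightarrow\;Pg_1\cdots Pg_n .$$
The limit has rank one and trace $c_1\cdots c_n$, so its spectral radius is nonzero. By (F2) and continuity of the spectral radius,
$$\chi\big(\lambda(e^{tA_1}g_1\cdots e^{tA_n}g_n)\big)=t\,\chi(A_1+\dots+A_n)+O(1).$$
The weights $\chi$ span $\mathfrak a^*$, so the lemma follows. ∎

### Bending

By a *simple curve* we mean an oriented simple closed curve $y$ that misses the cone points and has infinite order in $\Gamma$. Replace each lift of $y$ to $\mathbb H^2$ by the oriented geodesic with the same endpoints, and call these geodesics the *walls* of $y$. They form a locally finite $\Gamma$-invariant family. No two walls cross, because the lifts are disjoint. We allow two walls to have the same underlying line.

Let $x\in\Gamma$ have infinite order. Modulo $\langle x\rangle$, let $p$ be the number of walls crossing the axis of $x$ from right to left, and let $q$ be the number crossing from left to right.

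**Proposition 3.** *Suppose that $p+q>0$. For every $A\in\mathfrak a^+$ there is a path $(\rho_t)_{t\ge0}$ of Hitchin representations with*
$$\lim_{t\to\infty}\frac1t\,\lambda(\rho_t(x))=pA+q\bar A .$$

*Proof.* For each wall $\ell$, choose $k\in\mathrm{PSL}_2(\mathbb R)$ such that $\ell$ runs from $k(0)$ to $k(\infty)$, and put
$$b_\ell=k\,e^{tA}k^{-1}.$$
The element $k$ is unique up to right multiplication by $e^{sH}$, which commutes with $e^{tA}$. So $b_\ell$ is well defined, and $b_{\gamma\ell}=\gamma b_\ell\gamma^{-1}$ for $\gamma\in\Gamma$.

For points $u,v\in\mathbb H^2$ off the walls, let $B(u,v)$ be the product of the elements $b_\ell^{\pm1}$ over the walls met by the segment from $u$ to $v$, in order. The exponent is $+1$ if $\ell$ crosses the segment from right to left, and $-1$ otherwise. Walls on the same line give commuting factors, since $w$ normalizes $\mathfrak a$.

The regions cut out by the walls are the vertices of a tree, and crossing a line and crossing back give inverse factors. Hence
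$$B(u,v)B(v,v')=B(u,v'),\qquad B(\gamma u,\gamma v)=\gamma B(u,v)\gamma^{-1}.$$
The axis of $x$ crosses a wall, so it is not itself a wall. Choose a point $o$ on the axis and off the walls. The two identities show that
$$\rho_t(\gamma)=B(o,\gamma o)\,\gamma$$
is a homomorphism. It is continuous in $t$, and $\rho_0$ is the inclusion. So $\rho_t$ is Hitchin.

Let $\ell_1,\dots,\ell_n$ be the walls met from $o$ to $xo$, so that $n=p+q$. Choose $k_i\in\mathrm{PSL}_2(\mathbb R)$ such that $k_i(\infty)$ is the endpoint of $\ell_i$ to the left of the axis, and $k_i(0)$ is the endpoint to the right.

If $\ell_i$ runs from right to left, its factor in $B(o,xo)$ is $k_ie^{tA}k_i^{-1}$. Otherwise its factor is
$$(k_iw)\,e^{-tA}(k_iw)^{-1}=k_ie^{t\bar A}k_i^{-1}.$$
Put $k_{n+1}=xk_1$ and $g_i=k_i^{-1}k_{i+1}$. Then
$$k_1^{-1}\rho_t(x)\,k_1=e^{tA_1}g_1\cdots e^{tA_n}g_n,$$
where $p$ of the $A_i$ are $A$ and the other $q$ are $\bar A$.

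The points $k_{i+1}(\infty)$ and $k_i(0)$ lie on opposite sides of the axis. This holds for $i=n$ too, because $x$ preserves each side. So $g_i(\infty)\neq0$, and Lemma 2 applies. ∎

### Choosing the curve

The next lemma is familiar for surfaces. We include a proof to cover cone points.

**Lemma 4.** *Let $x\in\Gamma$ have infinite order.*

- **(a)** *Some simple curve has $p+q>0$.*
- **(b)** *If $[x]\neq0$ in $H_1(|O|;\mathbb Z)$, some simple curve has $p\neq q$.*

*Proof.* (a) The complement of the cone points has negative Euler characteristic and is not a thrice-punctured sphere. So it contains a filling pair $y_1,y_2$ of essential simple closed curves [FM, Chapter 3]. This means that $y_1\cup y_2$ cuts $|O|$ into polygons, each containing at most one cone point, and that every bigon contains a cone point. Neither curve bounds a disc with fewer than two cone points, so both have infinite order in $\Gamma$.

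The lifts of $y_1$ and $y_2$ form a connected graph that cuts $\mathbb H^2$ into polygons with at least four sides. Two lifts therefore meet at most once: otherwise they would bound a bigon, and an innermost bigon would be one of the polygons.

Two lifts that meet have no common endpoint. If they had one, their stabilizers would share a hyperbolic element by discreteness, and they would meet infinitely often. Their endpoints are therefore linked, and the corresponding walls cross.

So the union of the walls of $y_1$ and $y_2$ is connected. It is invariant under the cocompact group $\Gamma$, so it has points on both sides of the axis of $x$. Thus some wall meets the axis. Either this wall crosses the axis, or it equals the axis and a wall of the other curve crosses it.

(b) Some curve $y$ in a standard basis of $H_1(|O|;\mathbb Z)$, chosen to miss the cone points, has nonzero algebraic intersection number with $x$. It has infinite order because $[y]\ne0$.

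Its geodesic representative also misses the cone points. Indeed, a nontrivial rotation in $\Gamma$ about a point of a wall would either produce a crossing wall or reverse the wall, and the latter would give $[y]=-[y]$. Computing the algebraic intersection number with geodesic representatives now gives $\pm(p-q)$. ∎

### Conclusion

Suppose that $f_{\alpha,x}$ is constant. Take any simple curve with $p+q>0$. Proposition 3 gives
$$p\,\alpha(A)+q\,\alpha(\bar A)=0\qquad\text{for all }A\in\mathfrak a^+.$$
Write the same equation with $\bar A$ in place of $A$, then add and subtract the two equations. Since $\mathfrak a^+$ is open, we obtain
$$(p+q)(\alpha-w_0\alpha)=0,\qquad (p-q)(\alpha+w_0\alpha)=0 .$$

By Lemma 4(a), the first equation gives $\alpha=w_0\alpha$. As $\alpha\ne0$, the second then gives $p=q$ for every simple curve. So $[x]=0$ by Lemma 4(b).

Finally, $\alpha=w_0\alpha$ and $w_0H=-H$ give $\alpha(H)=0$. At the inclusion $\Gamma\hookrightarrow G$, the vector $\lambda(x)$ is a multiple of $H$. So the constant is $0$. This proves the first assertion.

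For each $x$ as in (i) or (ii), the analytic function $f_{\alpha,x}-c$ is therefore not identically zero. Its zero set is a proper analytic subset of $\mathrm{Hit}_G(O)$. Since $\Gamma$ is countable, Theorem 1 follows. ∎

Jung's statement about eigenvalues [J, Theorem 1.2], with the homological hypothesis read as in Section 1, is a special case of (i). Take $G=\mathrm{PSL}_n(\mathbb R)$ with $n\geq3$, $\alpha=\lambda_i+\lambda_{n+1-i}$ and $c=0$.

## 4. Strong density

A representation is *strongly dense* if the images of any two non-commuting elements generate a Zariski dense subgroup. Jung deduces generic strong density from the main theorem using positivity, semisimplification, and Sambarino's classification of Zariski closures. The following argument needs only Theorem 1 and Section 2.

**Corollary 5.** *Suppose that $w_0=-1$. A generic $\rho\in\mathrm{Hit}_G(O)$ maps every subgroup of $\Gamma$ that is not virtually cyclic to a Zariski dense subgroup of $G$. In particular, if all cone orders are odd, a generic $\rho$ is strongly dense.*

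*Proof.* Such a subgroup contains hyperbolic elements $x,x'$ with no common fixed point. There are countably many such pairs, so it suffices to treat one.

By (F3), $\rho(x)$ is a regular element of a split maximal torus. Its Lie algebra is $\mathfrak t_\rho=\ker(\operatorname{Ad}\rho(x)-1)$, a conjugate of $\mathfrak a$. Define $\mathfrak t'_\rho$ in the same way from $x'$.

Apply Theorem 1(ii), with $c=0$, to every nonzero $\alpha$ in the root lattice. For generic $\rho$, no nontrivial character of the torus kills $\rho(x)$. So $\rho(x)$ generates a Zariski dense subgroup of the torus. The same holds for $x'$. Hence the Lie algebra of the Zariski closure of $\langle\rho(x),\rho(x')\rangle$ contains $\mathfrak t_\rho$ and $\mathfrak t'_\rho$.

These two subspaces vary analytically with $\rho$. Their failure to generate $\mathfrak g$ is an analytic condition, given by the vanishing of minors formed from iterated brackets. It remains to find one $\rho$ at which they generate $\mathfrak g$.

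Take the inclusion, conjugated so that $x$ fixes $0$ and $\infty$. Then $\mathfrak t_\rho=\mathfrak a$. The space $\mathfrak t'_\rho$ contains $\log x'=sH+uE+vF$, and $uv\ne0$ because $x'$ fixes neither $0$ nor $\infty$. A subalgebra containing $\mathfrak a$ contains the root components of each of its elements. So the subalgebra generated by $\mathfrak t_\rho$ and $\mathfrak t'_\rho$ contains every $E_\beta$ and $F_\beta$, and equals $\mathfrak g$.

For the last assertion, a nonabelian virtually cyclic subgroup of $\Gamma$ is infinite dihedral, and so contains an involution. ∎

The statement of [J, Theorem 1.3] also allows one cone point of even order, but that case must be removed. Two distinct conjugates of an involution generate an infinite dihedral group, whose image is never Zariski dense.

## 5. The case $(*)$

Nothing above depends on this section.

Jung's proof of (i) starts by choosing a simple closed curve that has positive algebraic intersection number with $x$. Such a curve exists only if $[x]\neq0$ in $H_1(|O|;\mathbb Z)$.

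For example, on $S^2(3,3,3,3)$ a simple curve around two cone points is regular and is nonzero in $\Gamma^{\mathrm{ab}}\cong(\mathbb Z/3)^3$. Yet all algebraic intersection numbers on a sphere vanish. So the argument in [J] does not reach $(*)$.

This case contains a problem of a different kind. Let $O=S^2(2,2,2,2,2,2)$, with standard generators $r_1,\dots,r_6$. The elements $a=r_1r_2$ and $b=r_1r_3$ generate a free group $F_2$, and $r_1$ inverts both. So $r_1x^{-1}r_1$ is the reversed word $x^{\mathrm{rev}}$ for every $x\in F_2$.

Suppose that $x\in F_2$ has odd exponent sum in $a$, is not a proper power, and is not conjugate to $x^{\mathrm{rev}}$ in $F_2$. Then $x$ is a nonzero torsion class in $\Gamma^{\mathrm{ab}}$. Its geodesic lies in the interior of the disc around the first three cone points. The normalizer of $\langle x\rangle$ therefore lies in $F_2\rtimes\langle r_1\rangle$, and the hypotheses make $x$ regular.

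Case $(*)$ for $G=\mathrm{SL}_3(\mathbb R)$ and $\alpha=\lambda_2$ would give a $\rho$ for which $1$ is not an eigenvalue of $\rho(x)$. Since $\det(1-g)=\operatorname{tr}g^{-1}-\operatorname{tr}g$ on $\mathrm{SL}_3$, this means that
$$\operatorname{tr}\rho(x)\ne\operatorname{tr}\rho(x^{\mathrm{rev}}).$$
This would prove, for all such words, the conjecture that $\mathrm{SL}_3$ traces distinguish a word from its reverse unless the two are conjugate (see [BLR] and [LLM, §4]). To my knowledge that conjecture is open.
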